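\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\GP}{G\hspace{-0.2mm}P}
\newcommand{\GQ}{G\hspace{-0.2mm}Q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Neg}{\mathsf{neg}}
\newcommand{\Stay}{\mathsf{stay}}
\newcommand{\Rt}{\mathsf{right}}
\newcommand{\cols}{\mathsf{cols}}
\newcommand{\ev}{\varepsilon}

\begin{document}
\title{Expanding double Grothendieck polynomials\\ across classical types}
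\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiu and Marberg found the expansion of a $K$-theoretic Schur $Q$-function into
$K$-theoretic Schur $P$-functions. These functions are the non-equivariant, Grassmannian
cases of Kirillov and Naruse's double Grothendieck polynomials of types C and B.
We extend the expansion to all signed permutations, with all equivariant parameters present.
The formula is finite and cancellation-free: its terms are selected by an interlacing
condition and each coefficient is an explicit product. The same rule, with one parameter
changed, expands type B into type D. We also invert the first expansion,
determine when it has no negative terms, and deduce identities for the factorial
$\GQ$-functions and their duals.
\end{abstract}

\section{Introduction}

The subject of this paper is the change of basis between the $K$-theoretic Schubert
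classes of types B, C, and D. We begin with what is known in cohomology and
for maximal isotropic Grassmannians.

A \emph{signed permutation} is a bijection $w:\ZZ\to\ZZ$ with $w(-i)=-w(i)$ that moves
finitely many integers. Its \emph{entries} are the terms of the sequence
$w(1),w(2),w(3),\dots$, and $\Neg(w)$ is the number of negative entries.
In examples we write $\bar c$ for $-c$. Let $W_\infty$ be the group of signed permutations
and $W_n$ the subgroup fixing all $i>n$. These are Coxeter groups with simple generators
$s_0=(-1,1)$ and $s_i=(i,i+1)(-i,-i-1)$ for $i\geq 1$, and with length function $\ell$.
Put $W^\tB_n=W^\tC_n=W_n$ and $\ell^\tB=\ell^\tC=\ell$. The elements with $\Neg(w)$ even form
a Coxeter group $W_n^\tD$, with simple generators $s_{-1}:=s_0s_1s_0$ and $s_1,\dots,s_{n-1}$,
and with length function $\ell^\tD:=\ell-\Neg$.

The Schubert polynomials of types B and C \cite{BH,IMN} are related by
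\begin{equation}\label{easy-eq}
\mathfrak{C}_w=2^{\Neg(w)}\mathfrak{B}_w .
\end{equation}
When the entries of $w$ increase, this is the relation $Q_\mu=2^rP_\mu$ between
the Schur $P$- and $Q$-functions of a strict partition $\mu$ with $r$ parts.
Ikeda and Naruse's $K$-theoretic analogues $\GP_\mu$ and $\GQ_\mu$ \cite{IN} are
not proportional. Instead, confirming a conjecture from \cite{LM},
Chiu and Marberg \cite[Thm.~1.1]{CM} proved that
\begin{equation}\label{cm-eq}
\GQ_\mu=2^r\sum_{\lambda\in\Lambda(\mu)}(-1)^{\cols(\lambda/\mu)}(-\beta/2)^{|\lambda/\mu|}\GP_\lambda .
\end{equation}
Here $\Lambda(\mu)$ consists of the strict partitions $\lambda$ with $r$ parts and
$\lambda_i-\mu_i\in\{0,1\}$ for all $i$, while $\cols(\lambda/\mu)$ counts the
nonempty columns of the shifted skew shape $\lambda/\mu$.
Our aim is a $K$-theoretic form of the whole of \eqref{easy-eq}.

The power series involved are defined as follows. Let
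$a\oplus b:=a+b+\beta ab$, $\ominus a:=\frac{-a}{1+\beta a}$, and $a\ominus b:=a\oplus(\ominus b)$.
Fix a type $\Phi\in\{\tB,\tC,\tD\}$ and an integer $n\geq2$. Consider the $\ZZ[\beta]$-algebra with a generator
$u_i$ for each simple generator $s_i$ of $W_n^\Phi$, subject to the braid relations and $u_i^2=\beta u_i$.
Products along reduced words give a basis $\{u_w : w\in W^\Phi_n\}$. Set
$h_i(a):=1+au_i$ and
\[
A_i(a):=h_{n-1}(a)\cdots h_{i+1}(a)h_i(a),\qquad A(x):=A_1(x_1)A_2(x_2)\cdots A_{n-1}(x_{n-1}),
\]
along with
\begin{align*}
F^\tB(a)&:=A_1(a)\,h_0(a)\,A_1(\ominus a)^{-1},\\
F^\tC(a)&:=A_1(a)\,h_0(a\oplus a)\,A_1(\ominus a)^{-1},\\
F^\tD(a)&:=A_2(a)\,h_{-1}(a)\,A_1(\ominus a)^{-1}.
\end{align*}
The \emph{double Grothendieck polynomials} $\fG^\Phi_w=\fG^\Phi_w(x;y;z)$ of Kirillov and Naruse \cite{KN}
are the coefficients in
\begin{equation}\label{G-def}
\fG^\Phi:=A(\ominus y)^{-1}\cdot F^\Phi(z_1)F^\Phi(z_2)\cdots\ \cdot A(x)=\sum_{w\in W_n^\Phi}\fG^\Phi_w\,u_w .
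\end{equation}
They do not depend on $n$, and they represent the structure sheaves of Schubert varieties in the
torus-equivariant $K$-theory of the complete flag varieties of type $\Phi$.
The $y_i$ are the equivariant parameters. If $y=0$ and the entries of $w$ increase, then
$\fG^\tB_w$ is a $\GP$-function and $\fG^\tC_w$ is a $\GQ$-function.

Given a pair $(v,w)$ of signed permutations, we say that the entry $c=v(i)$
\emph{moves left}, \emph{stays}, or \emph{moves right} according to whether
$w^{-1}(c)$ is less than, equal to, or greater than $i$.
In particular, an entry of $v$ that is not an entry of $w$ moves left, since then $w^{-1}(c)<0$.
We write $v\to w$ when the following interlacing conditions are met:
\begin{enumerate}
\item[(I1)] One has $w(j)\leq v(j)$ for all $j>0$.
\item[(I2)] There are no indices $0<i<j$ with $w(j)<v(i)<v(j)$.
\item[(I3)] No positive entry of $v$ moves right.
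\end{enumerate}
If $v\in W_n$ and $j\geq n+2$, then (I1) and (I2) give $j-1\leq w(j)\leq j$ and (I3) excludes $w(j)=j-1$.
Thus $v\to w$ implies $w\in W_{n+1}$.

Let $Y_c:=(1+\beta y_c)^{-1}$. For a parameter $t$, define
\begin{equation}\label{wt-def}
\wt_t(v,w):=\prod_{\substack{c>0\\ -c\text{ is an entry of }v}}
\begin{cases}
Y_c&\text{if $-c$ moves left},\\
t+Y_c&\text{if $-c$ stays},\\
-t&\text{if $-c$ moves right}.
\end{cases}
\end{equation}

\begin{theorem}\label{main-thm}
For every signed permutation $v$ there are finite expansions
\begin{align}
\fG^\tC_v&=\sum_{\substack{v\to w\\ \Neg(w)=\Neg(v)}}\beta^{\ell(w)-\ell(v)}\,\wt_{1}(v,w)\,\fG^\tB_w,\label{CB-eq}\\
\fG^\tB_v&=\sum_{\substack{v\to w\\ \Neg(w)\text{ even}}}\beta^{\ell^\tD(w)-\ell(v)}\,\wt_{-1}(v,w)\,\fG^\tD_w.\label{BD-eq}
\end{align}
Each coefficient is a nonzero element of $\ZZ[\beta][y_c,Y_c:c>0]$.
\end{theorem}

The proof is in Section~\ref{exp-sect}. Three instances are
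\begin{align*}
\fG^\tC_{3\bar2\bar1}&=(1+Y_1)(1+Y_2)\fG^\tB_{3\bar2\bar1}+\beta(1+Y_1)Y_2\,\fG^\tB_{2\bar3\bar1}-\beta^2Y_1\,\fG^\tB_{1\bar3\bar2},\\
\fG^\tB_{21}&=\fG^\tD_{21}+\fG^\tD_{\bar2\bar1}+\beta\,\fG^\tD_{\bar1\bar2},\\
\fG^\tB_{\bar21}&=-y_2Y_2\,\fG^\tD_{\bar2\bar1}+Y_2\,\fG^\tD_{\bar3\bar12}.
\end{align*}
The identity \eqref{cm-eq} is the case of \eqref{CB-eq} in which $y=0$ and $v$ is increasing;
it is not used in our proof. Substituting \eqref{BD-eq} into \eqref{CB-eq} expands type C into type D.

The formulas simplify when the equivariant parameters vanish.
Let $\Stay(v,w)$ and $\Rt(v,w)$ count the negative entries of $v$ that stay and that move right, respectively.

\begin{corollary}\label{single-cor}
When $y=0$, one has
\begin{align*}
\fG^\tC_v&=\sum_{\substack{v\to w\\ \Neg(w)=\Neg(v)}}(-1)^{\Rt(v,w)}\,2^{\Stay(v,w)}\,\beta^{\ell(w)-\ell(v)}\,\fG^\tB_w,\\
\fG^\tB_v&=\sum_{\substack{v\to w,\ \Stay(v,w)=0\\ \Neg(w)\text{ even}}}\beta^{\ell^\tD(w)-\ell(v)}\,\fG^\tD_w.
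\end{align*}
In particular, these identities hold for the \emph{$K$-Stanley symmetric functions} $\fG^\Phi_w(0;0;z)$.
\end{corollary}

\begin{proof}
When $Y_c=1$, the three factors in \eqref{wt-def} are $1,2,-1$ if $t=1$ and $1,0,1$ if $t=-1$.
\end{proof}

So the second expansion is positive and multiplicity-free. For the first we have the
following criterion, which reduces to \cite[Cor.~1.2]{CM} when $v$ is increasing.

\begin{corollary}\label{pos-cor}
Set $y=0$. Then $\fG^\tC_v$ is an $\NN[\beta]$-linear combination of the $\fG^\tB_w$'s
if and only if, whenever $0<a<b$ and $-b$ appears to the left of $-a$ in $v$,
the first entry of $v$ that exceeds $a$ is less than $b$.
\end{corollary}

We mention the closest work since \cite{CM}. Marberg \cite{M} proved transition equations for
$\fG^\Phi_w$ within each type. These expand $K$-Stanley symmetric functions recursively into $\GP$- or $\GQ$-functions,
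and show that the span of the type C functions lies in the common span of those of types B and D.
Brahma, Ikeda, Iwao, and Yang \cite{BIIY} computed the effect of changing the equivariant parameters
within the family of factorial $\GP$-functions and within the family of factorial $\GQ$-functions.
We are not aware of an earlier closed formula for either expansion in Theorem~\ref{main-thm} for general $v$, even when $y=0$.

The three factors in \eqref{wt-def} have appeared before in type A. Up to normalization, they are the weights in the
equivariant Pieri rules of Fan, Guo, Li, and Xiong \cite{FGLX} and Samuel \cite[Prop.~2.2]{S}, which extend
a rule of Lenart and Sottile \cite{LS}. Marberg and Wen \cite{MW} used the latter rule to multiply by $\prod_i(2+\beta x_i)$.
Our proof does not rely on these results. It takes place in the twisted group algebra of Kostant and Kumar \cite{KK},
and, as in \cite{FGLX,S}, it identifies coefficients by means of recurrences coming from Demazure operators.

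After the main proof, Section~\ref{inv-sect} gives a closed formula for the inverse of \eqref{CB-eq}, and
Section~\ref{sign-sect} proves Corollary~\ref{pos-cor}. Section~\ref{fact-sect} specializes
to the factorial $\GP$- and $\GQ$-functions and their duals.

\section{Preliminaries}

We need the following commutation relations.

\begin{theorem}[See \cite{FK,KN}]\label{comm-thm}
For commuting variables $a$ and $b$, one has $A_i(a)A_i(b)=A_i(b)A_i(a)$ and $F^\Phi(a)F^\Phi(b)=F^\Phi(b)F^\Phi(a)$.
\end{theorem}

Let $\cR$ be the ring of power series $f(x;y;z)$ over $\ZZ[\beta]$ that involve finitely many of the $x_i$ and $y_i$,
are symmetric in $z$, and satisfy
\[f(x;y;a,\ominus a,z_1,z_2,\dots)=f(x;y;z_1,z_2,\dots).\]
Since $h_i(a)h_i(b)=h_i(a\oplus b)$, we have $F^\Phi(a)F^\Phi(\ominus a)=1$. Hence $\fG^\Phi_w\in\cR$.

Set $x_{-i}:=\ominus x_i$. As in \cite{IMN,IN,KN}, the group $W_\infty$ acts on $\cR$ by ring automorphisms:
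$wf$ is obtained from $f$ by replacing each $x_i$ with $x_{w(i)}$, and then adjoining $x_c$ to the alphabet $z$
for each negative entry $-c$ of $w$. The cancellation property of $\cR$ is what makes this a group action.
Write $X_i:=1+\beta x_i$, so that $s_0(X_1)=X_1^{-1}$. For the simple generators of $W^\Phi_\infty$ define
\[
\alpha_i:=x_{i+1}\ominus x_i\ \ (i\geq1),\qquad
\alpha_0:=\begin{cases}x_1&\text{if }\Phi=\tB,\\ x_1\oplus x_1&\text{if }\Phi=\tC,\end{cases}\qquad
\alpha_{-1}:=x_1\oplus x_2 .
\]
The next result is equivalent to the divided difference recurrences in \cite{KN}.
We include the short proof in order to fix conventions.

\begin{proposition}[See \cite{KN}]\label{act-prop}
If $s_i$ is a simple generator of $W_n^\Phi$ then $s_i\fG^\Phi=\fG^\Phi h_i(\alpha_i)$.
\end{proposition}

\begin{proof}
It is enough to prove this for $M:=F^\Phi(z_1)F^\Phi(z_2)\cdots A(x)$ in place of $\fG^\Phi$.
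If $i\geq 1$ then, with $A_n:=1$, Theorem~\ref{comm-thm} gives
\[
A_i(x_{i+1})A_{i+1}(x_i)=A_i(x_i)A_i(x_{i+1})h_i(\ominus x_i)=A_i(x_i)A_{i+1}(x_{i+1})h_i(\alpha_i),
\]
and $u_i$ commutes with $A_j(x_j)$ for $j\geq i+2$.

Applying $s_0$ to $M$ replaces the factor $A_1(x_1)$ with $F^\Phi(x_1)A_1(\ominus x_1)$.
In types B and C this is $A_1(x_1)h_0(\alpha_0)$, and $u_0$ commutes with $A_j(x_j)$ for $j\geq2$.
In type D it is $A_2(x_1)h_{-1}(x_1)$, so $s_0M=\theta(M)$ for the automorphism $\theta$ exchanging $u_1$ and $u_{-1}$,
which fixes $F^\tD(a)$. Therefore
$s_0s_1s_0M=\theta s_0\bigl(Mh_1(x_2\ominus x_1)\bigr)=Mh_{-1}(x_1\oplus x_2)$.
\end{proof}

Let $K:=\QQ(\beta,x_1,x_2,\dots)$ and let $K[W_\infty]$ be the twisted group algebra, in which $wg=w(g)w$ for $g\in K$.
This algebra acts on $K$, and on the subring $K\cR$ of the fraction field of $\cR$.
We write $T(g)$ for the result of applying an element $T$ to $g$.
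For each simple generator of $W^\Phi_\infty$ let $T_i^\Phi:=(\beta\alpha_i)^{-1}(s_i-1)$. Explicitly,
\[
T^\Phi_i=\tfrac{1}{X_{i+1}/X_i-1}(s_i-1)\ \ (i\geq1),\qquad
T^\tB_0=\tfrac{1}{X_1-1}(s_0-1),\qquad
T^\tC_0=\tfrac{1}{X_1^2-1}(s_0-1),
\]
and $T^\tD_{-1}=s_0T^\tD_1s_0$. The elements $1-T_i^\Phi$ are the Demazure operators of type $\Phi$, and it is standard
that the $T^\Phi_i$ are idempotents satisfying the braid relations of $W^\Phi_\infty$ (see \cite{KK}).
So products along reduced words define elements $T^\Phi_w$ for $w\in W_\infty^\Phi$.

It will be useful to have $T^\tD_w$ for all $w\in W_\infty$. Set $T^\tD_0:=s_0$.
Because $T^\tD_{-1}$ and $T^\tD_1$ commute, the elements $T^\tD_0,T^\tD_1,T^\tD_2,\dots$ satisfy the braid relations of $W_\infty$,
and we let $T^\tD_w$ be their product along any reduced word for $w\in W_\infty$.
This agrees with the previous definition when $w\in W_\infty^\tD$. Indeed, the word contains $s_0$ exactly $\Neg(w)$ times,
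and moving these letters to the right end leaves a word of length $\ell^\tD(w)$ in $s_{-1},s_1,s_2,\dots$.

In each type, $T^\Phi_w$ is a nonzero multiple of $w$ plus a $K$-linear combination of elements below $w$ in Bruhat order.
Thus $\{T^\Phi_w:w\in W_n\}$ is a left $K$-basis of $K[W_n]$, and $\{T^\tD_w:w\in W^\tD_n\}$ is a left $K$-basis of $K[W_n^\tD]$.

Let $\ev$ be the substitution $x_i\mapsto\ominus y_i$ and $z_i\mapsto0$, so that $\ev(X_i)=Y_i$.
As $\ev$ is injective on $\ZZ[\beta][x]$, it extends to a ring homomorphism on $K\cR$.

\begin{lemma}\label{extract-lem}
Let $\Phi\in\{\tB,\tC,\tD\}$.
\begin{enumerate}
\item[(a)] If $v,w\in W_\infty^\Phi$ then $\ev\bigl(T_w^\Phi(\fG^\Phi_v)\bigr)=\beta^{-\ell^\Phi(w)}\delta_{vw}$.
\item[(b)] If $f\in\cR[\beta^{-1}]$ has $\ev\bigl(T^\Phi_w(f)\bigr)=0$ for all $w\in W^\Phi_\infty$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{act-prop} says that $T_i^\Phi(\fG^\Phi)=\beta^{-1}\fG^\Phi u_i$.
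Hence $T_w^\Phi(\fG^\Phi)=\beta^{-\ell^\Phi(w)}\fG^\Phi u_w$, and (a) follows as $\ev(\fG^\Phi)=1$.

In (b) we may assume $f\in\cR$. By the basis property above, $\ev(wf)=0$ for all $w\in W^\tD_\infty$.
Suppose $f\neq0$. Choose $n$ even and so large that $f$ does not involve $x_i$ or $y_i$ for $i>n$, and $f(x;y;z_1,\dots,z_n)\neq0$.
Let $w\in W^\tD_{3n}$ have entries $n+1,\dots,2n$, then $1,\dots,n$, and then $-(2n+1),\dots,-3n$. We get
\[
\ev(wf)=f(\ominus y_{n+1},\dots,\ominus y_{2n};\,y_1,\dots,y_n;\,\ominus y_{2n+1},\dots,\ominus y_{3n}).
\]
This arises from a nonzero series by an invertible change of variables, so is nonzero, a contradiction.
\end{proof}

\section{Expansions}\label{exp-sect}

Both halves of Theorem~\ref{main-thm} will come from a single argument. Throughout this section,
\[
(\Phi,\Phi',\kappa,t)\quad\text{is either}\quad(\tC,\tB,0,1)\quad\text{or}\quad(\tB,\tD,1,-1),
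\]
and we abbreviate $T_w:=T_w^\Phi$ and $T'_w:=T_w^{\Phi'}$. In both cases
\begin{equation}\label{TT-eq}
T_i'=\kappa_i+p_iT_i\qquad\text{where}\qquad
(\kappa_i,p_i):=\begin{cases}(\kappa,\,t+X_1)&\text{if }i=0,\\ (0,1)&\text{if }i\geq1.\end{cases}
\end{equation}
Let $D_i:=T_i+s_i$. Both $T_i$ and $D_i$ commute with multiplication by $s_i$-invariant elements of $K$, and direct computation gives
\begin{equation}\label{small-eq}
T_i(X_i)=X_i\quad\text{and}\quad D_i(X_{i+1})=0\quad\text{for }i\geq1,\qquad D_0(X_1)=-\kappa .
\end{equation}

Define $e(v,w)\in K$ for $v,w\in W_\infty$ by
\begin{equation}\label{e-def}
T'_w=\sum_{v}e(v,w)\,T_v .
\end{equation}
By triangularity, $e(v,w)=0$ unless $v\leq w$ in Bruhat order. Our task is to compute these coefficients.
Fix $n$ and let $w_0=\bar1\bar2\cdots\bar n$ be the longest element of $W_n$.
Recall that $w<ws_i$ if and only if $w(i)<w(i+1)$, and that $w<s_iw$ if and only if $w^{-1}(i)<w^{-1}(i+1)$.
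This includes the case $i=0$, as $w(0)=0$.

\begin{lemma}\label{rec-lem}
The following hold for $v,w\in W_n$.
\begin{enumerate}
\item[(a)] One has $e(w_0,w)=\delta_{w_0w}\prod_{c=1}^n(t+X_c)$.
\item[(b)] If $1\leq j<n$ and $v<v^+:=vs_j$ and $w<w^+:=ws_j$, then
\begin{equation}\label{right-eq}
e(v,w^+)=0\qquad\text{and}\qquad e(v^+,w^+)=e(v,w)+e(v^+,w).
\end{equation}
\item[(c)] If $0\leq i<n$ and $v<v^+:=s_iv$ and $w<w^+:=s_iw$, then
\begin{equation}\label{left-eq}
\begin{aligned}
e(v,w^+)&=T_i'\bigl(e(v,w)\bigr),\\
e(v^+,w^+)&=\kappa_i\,e(v^+,w)+p_i\,D_i\bigl(e(v^+,w)\bigr)+p_i\,s_i\bigl(e(v,w)\bigr).
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), only $w=w_0$ needs attention. Fix a reduced word for $w_0$ and compare the coefficients of the group element $w_0$ on
the two sides of \eqref{e-def}. By \eqref{TT-eq}, we find that $e(w_0,w_0)$ is the product of the factors $u(t+X_1)=t+X_{u(1)}$,
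taken over the prefixes $u$ of the word that are followed by $s_0$. Each such letter $s_0$ negates the positive entry $u(1)$,
and each of $1,\dots,n$ is negated exactly once.

Part (b) follows from $T'_{w^+}=T'_wT_j$ and $T_vT_j=T_{v^+}T_j=T_{v^+}$.
For (c), observe that $T_ig=T_i(g)+s_i(g)T_i$ for $g\in K$. So if $a,b\in K$ then
\[
T_i\cdot(aT_v+bT_{v^+})=T_i(a)\,T_v+\bigl(s_i(a)+D_i(b)\bigr)T_{v^+}.
\]
Now expand $T'_{w^+}=(\kappa_i+p_iT_i)T'_w$.
\end{proof}

Our candidate for $e(v,w)$ is the following element $E(v,w)$. If (I1) or (I2) fails then $E(v,w):=0$.
Otherwise $\Neg(w)\geq\Neg(v)$, and $E(v,w)$ is $\kappa^{\Neg(w)-\Neg(v)}$, where $0^0:=1$,
times one factor for each entry of $v$, read from this table:
\begin{equation}\label{table-eq}
\begin{array}{l|ccc}
&\text{moves left}&\text{stays}&\text{moves right}\\ \hline
\text{positive entry }c&1&1&0\\
\text{negative entry }-c&X_c&t+X_c&-t
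\end{array}
\end{equation}
The zero in the table enforces (I3). Note that in each row the first value is the sum of the other two.

\begin{lemma}\label{right-lem}
The identities \eqref{right-eq} hold with $E$ in place of $e$.
\end{lemma}

\begin{proof}
Write $a:=v(j)<b:=v(j+1)$ and $c:=w(j)<d:=w(j+1)$.
If (I1) holds for $(v,w^+)$ then $d\leq a$, so $w^+(j+1)=c<a<b$ violates (I2). Thus $E(v,w^+)=0$.

Now consider the pairs $(v^+,w^+)$, $(v,w)$, and $(v^+,w)$.
Condition (I1) for any one of them implies $c\leq a$ and $d\leq b$, so we may assume these inequalities.
The three pairs have the same power of $\kappa$ and the same factors from entries other than $a$ and $b$.
They also impose the same conditions (I1) at positions outside $\{j,j+1\}$, and the same conditions (I2)
when the larger index is outside $\{j,j+1\}$. We may assume these shared conditions hold.
Consider the statement
\begin{equation}\label{star-eq}
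\text{no index $0<i<j$ has $c<v(i)<a$ or $d<v(i)<b$.}
\end{equation}
What remains of (I1) and (I2) is:
\begin{itemize}
\item for $(v^+,w^+)$, that \eqref{star-eq} holds;
\item for $(v,w)$, that $a\leq d$ and \eqref{star-eq} holds;
\item for $(v^+,w)$, that $d\leq a$ and no index $0<i<j$ has $c<v(i)<b$.
\end{itemize}
When $d\leq a$, the last requirement is equivalent to \eqref{star-eq}, because $v(i)\neq a$ for $i<j$.
So all three terms vanish if \eqref{star-eq} fails. Assume that it holds.

If $a<d$ then $E(v^+,w)=0$. Since $a\neq d$ and $b\neq c$, each of $a$ and $b$ either stays in both $(v,w)$ and $(v^+,w^+)$,
or lies outside $\{c,d\}$ and so moves in the same direction in both. Hence $E(v^+,w^+)=E(v,w)$.

If $a>d$ then $E(v,w)=0$. Neither $a$ nor $b$ lies in $\{c,d\}$, so $E(v^+,w^+)=E(v^+,w)$.

If $a=d$ then $b\notin\{c,d\}$ contributes the same factor to all three terms.
The entry $a$ moves left in $(v^+,w^+)$, stays in $(v^+,w)$, and moves right in $(v,w)$.
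The identity is then the additive property of the rows of \eqref{table-eq}.
\end{proof}

Call $v\in W_n$ \emph{decreasing} if $v(1)>v(2)>\dots>v(n)$. For such $v$, condition (I2) is vacuous, and (I1) implies
that no entry moves right. We only need the second recurrence in this special situation.

\begin{lemma}\label{left-lem}
Suppose $v\in W_n$ is decreasing and $v\neq w_0$. Let $i+1$ be the smallest positive entry of $v$.
Then $0\leq i<n$ and $v<v^+:=s_iv$, and the identities \eqref{left-eq} hold with $E$ in place of $e$
for all $w\in W_n$ with $w<w^+:=s_iw$.
\end{lemma}

\begin{proof}
The only decreasing element with $n$ negative entries is $w_0$, so $i<n$.
If $i=0$ then $v^+$ is formed by changing the entry $1$ to $-1$.
If $i\geq1$ then $-i$ is an entry of $v$, and $v^+$ is formed by changing $i+1$ to $i$ and $-i$ to $-i-1$.
In both cases $v<v^+$, the element $v^+$ is decreasing, and $v^+(j)\leq v(j)$ for all $j>0$.

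The set of integers $\leq c$ is stable under $s_i$ unless $c\in\{i,-i-1\}$, and neither of these numbers is an entry of $v$.
So (I1) holds for $(v,w)$ if and only if it holds for $(v,w^+)$.
If it fails, then it also fails for $(v^+,w)$ and $(v^+,w^+)$, and every term is zero.
Assume that it holds, and let $j:=v^{-1}(i+1)$ and $m:=\Neg(w)-\Neg(v)$.
The entries of absolute value other than $i$ and $i+1$ contribute the same product $\gamma$ to all four pairs, and $\gamma$ is $s_i$-invariant.

First suppose $i\geq1$, and let $k:=v^{-1}(-i)$. Since $w<s_iw$ and no entry of $v$ moves right,
\[
w^{-1}(i)<w^{-1}(i+1)\leq j\qquad\text{and}\qquad w^{-1}(-i-1)<w^{-1}(-i)\leq k .
\]
In particular $w^+(j)\neq i+1$ and $w^+(k)\neq-i$, so (I1) holds for $(v^+,w^+)$.
Let $\tau:=t$ if $w(k)=-i$ and $\tau:=0$ otherwise. The displayed inequalities show that
\begin{align*}
E(v,w)&=\kappa^m\gamma\,(\tau+X_i),& E(v,w^+)&=\kappa^m\gamma\,X_i,\\
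E(v^+,w^+)&=\kappa^m\gamma\,(\tau+X_{i+1}),& E(v^+,w)&\in\{0,\ \kappa^m\gamma\,X_{i+1}\}.
\end{align*}
Both identities now follow from \eqref{small-eq}.

Next suppose $i=0$, so that $0<w^{-1}(1)\leq j$. Then $E(v,w)=\kappa^m\gamma$ and $E(v,w^+)=\kappa^{m+1}\gamma$,
which gives the first identity as $T_0'(1)=\kappa$.
If $w(j)=1$ then $E(v^+,w)=0$ and $E(v^+,w^+)=\kappa^m\gamma\,(t+X_1)$, which gives the second identity.
Otherwise $w(j)\leq-2$, so $m\geq1$ and
\[
E(v^+,w)=\kappa^{m-1}\gamma\,X_1\qquad\text{and}\qquad E(v^+,w^+)=\kappa^m\gamma\,X_1 .
\]
The second identity holds here too, since its last two terms cancel by $D_0(X_1)=-\kappa$.
\end{proof}

\begin{proposition}\label{eE-prop}
One has $e(v,w)=E(v,w)$ for all $v,w\in W_n$.
\end{proposition}

\begin{proof}
We use downward induction on $\ell(v)$, treating all $w$ at once.
If $v=w_0$ then (I1) forces $w=w_0$, and the claim is Lemma~\ref{rec-lem}(a).

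If $v$ is not decreasing then $v<v^+:=vs_j$ for some $1\leq j<n$.
The identities \eqref{right-eq} determine the function $e(v,\cdot)$ from $e(v^+,\cdot)$, and $E$ satisfies the same identities by Lemma~\ref{right-lem}.

If $v\neq w_0$ is decreasing then take $i$ and $v^+$ as in Lemma~\ref{left-lem}.
Since $p_i\neq0$, the second identity in \eqref{left-eq} determines $e(v,w)$ from $e(v^+,\cdot)$ whenever $w<s_iw$,
and the first identity then determines $e(v,s_iw)$. Again $E$ satisfies the same identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We saw in the introduction that the sums are finite.
Since $\ev(X_c)=Y_c$, Proposition~\ref{eE-prop} shows that $\ev(e(v,w))$ is
$\kappa^{\Neg(w)-\Neg(v)}\wt_t(v,w)$ if $v\to w$, and is zero otherwise.
Thus \eqref{CB-eq} and \eqref{BD-eq} both assert the vanishing of
\[
f:=\fG^\Phi_v-\sum_{w\in W^{\Phi'}_\infty}\beta^{\ell^{\Phi'}(w)-\ell(v)}\,\ev(e(v,w))\,\fG_w^{\Phi'}\ \in\ \cR[\beta^{-1}].
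\]
Let $u\in W^{\Phi'}_\infty$. By \eqref{e-def} and Lemma~\ref{extract-lem}(a) for $\Phi$, applying $\ev\circ T'_u$ to $\fG^\Phi_v$
gives $\beta^{-\ell(v)}\ev(e(v,u))$. The coefficients in the sum involve only $\beta$ and $y$, so they commute with $T_u'$ and are fixed by $\ev$.
By Lemma~\ref{extract-lem}(a) for $\Phi'$, applying $\ev\circ T'_u$ to the sum therefore gives the same value.
Hence $f=0$ by Lemma~\ref{extract-lem}(b).

The coefficients are visibly nonzero, and it remains to rule out negative powers of $\beta$.
In \eqref{CB-eq} we have $\ell(w)\geq\ell(v)$ as $e(v,w)\neq0$.
For \eqref{BD-eq}, let $S:=\ZZ[\beta][x_c,X_c^{-1}:c>0]$. The operators $\beta T^\tB_i=\alpha_i^{-1}(s_i-1)$ preserve $S$,
so the left $S$-span of the elements $\beta^{\ell(v)}T_v^\tB$ is closed under left multiplication by each $\beta T_i^\tB$,
and hence by $s_0=1+x_1\beta T_0^\tB$. This span therefore contains $\beta^{\ell^\tD(w)}T^\tD_w$, which means that
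$\beta^{\ell^\tD(w)-\ell(v)}e(v,w)\in S$. Finally, $\ev(S)\subseteq\ZZ[\beta][y_c,Y_c:c>0]$.
\end{proof}

\section{Inverse expansions}\label{inv-sect}

The weights in \eqref{CB-eq} also describe the expansion in the other direction.
For $u\in W_n$ let $u^*:=uw_0$ be the result of negating the first $n$ entries of $u$. Given $v,w\in W_n$, define
\[
\wt^*(v,w):=\frac{\wt_1(w^*,v^*)}{\prod_{c=1}^n(1+Y_c)}.
\]
Increasing $n$ by one appends a negative entry that stays. So neither $\wt^*(v,w)$ nor the truth of $w^*\to v^*$ depends on $n$.

\begin{theorem}\label{inv-thm}
For every signed permutation $v$ one has
\[
\fG^\tB_v=\sum_{\substack{w^*\to v^*\\ \Neg(w)=\Neg(v)}}(-\beta)^{\ell(w)-\ell(v)}\,\wt^*(v,w)\,\fG^\tC_w
\]
as power series over $\ZZ[\frac12,\beta]$. The sum involves finitely many $w\in W_\infty$ of each length.
\end{theorem}

For instance, if $v=\bar1$ then the terms are indexed by $w=\bar k\,1\,2\cdots(k-1)$ for $k\geq1$, with coefficients
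$(-\beta)^{k-1}Y_1\cdots Y_{k-1}/\prod_{c=1}^k(1+Y_c)$.
When $y=0$ and $v$ is increasing, the inverse matrix was found in \cite[Lem.~5.1]{CM}.
The symmetry used below is modeled on the duality under $w_0$ of $K$-theoretic Chevalley coefficients; see \cite{LP}.

\begin{proof}
Use the notation of Section~\ref{exp-sect} with $(\Phi,\Phi')=(\tC,\tB)$, and write $D_i^\tB:=T_i^\tB+s_i$ and $D_i^\tC:=T_i^\tC+s_i$.
Let $\Pi:=\prod_{c=1}^n(1+X_c)$ and
\[\tilde e(v,w):=(-1)^{\ell(w)-\ell(v)}\,e(w^*,v^*)/\Pi\qquad\text{for }v,w\in W_n.\]
We claim that $T^\tC_w=\sum_v\tilde e(v,w)T^\tB_v$. For $w=1$ this is Lemma~\ref{rec-lem}(a).
As $T^\tC_i=p_i^{-1}T_i^\tB$, the computation proving Lemma~\ref{rec-lem}(c) shows that the claim passes from $w$ to $w^+:=s_iw>w$
provided that
\begin{equation}\label{inv-eq}
\tilde e(v,w^+)=T_i^\tC\bigl(\tilde e(v,w)\bigr)\quad\text{and}\quad
p_i\,\tilde e(v^+,w^+)=D_i^\tB\bigl(\tilde e(v^+,w)\bigr)+s_i\bigl(\tilde e(v,w)\bigr)
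\end{equation}
whenever $v<v^+:=s_iv$. Put $a:=e((w^+)^*,(v^+)^*)$ and $b:=e(w^*,(v^+)^*)$, and let
$\gamma:=(-1)^{\ell(w)-\ell(v)}p_i/\Pi$, which is $s_i$-invariant.
The map $u\mapsto u^*$ reverses Bruhat order and commutes with left multiplication by $s_i$, so Lemma~\ref{rec-lem}(c) gives
\begin{align*}
\tilde e(v,w)&=\gamma\,\bigl(D_i^\tC(b)+s_i(a)\bigr),&\tilde e(v,w^+)&=-\gamma\,T_i^\tC(a),\\
\tilde e(v^+,w)&=-\gamma\,b/p_i,&\tilde e(v^+,w^+)&=\gamma\,a/p_i.
\end{align*}
The element $D_i^\tC(b)$ is $s_i$-invariant and $T_i^\tC s_i=-T_i^\tC$, so the first identity in \eqref{inv-eq} holds.
The second reduces to $D_i^\tB(b/p_i)=D_i^\tC(b)$. This is trivial for $i\geq1$, and for $i=0$ both sides equal
$(X_1^2s_0(b)-b)/(X_1^2-1)$. The claim follows. Combined with \eqref{e-def}, it shows that
\begin{equation}\label{orth-eq}
\sum_w\tilde e(v,w)\,e(w,u)=\delta_{vu}.
\end{equation}

Now let $v\in W_n$, and suppose $w\in W_m\setminus W_{m-1}$ occurs in the sum, where $m>n$.
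Then $w(j)\leq v(j)$ for all $j>0$, and these two numbers have the same sign.
So $0<w(m)<m$, and $w(j)<m$ for $0<j<m$. Thus $-m$ is an entry of $w$ and $\ell(w)\geq m$. This proves the last assertion.

By Proposition~\ref{eE-prop}, the sum in the theorem is $\sum_w\beta^{\ell(w)-\ell(v)}\ev(\tilde e(v,w))\fG^\tC_w$.
Since $\fG^\tB_w$ and $\fG^\tC_w$ have no terms of degree less than $\ell(w)$ in $x,y,z$,
we may substitute \eqref{CB-eq} and rearrange. The result is $\fG^\tB_v$ by \eqref{orth-eq}.
\end{proof}

\section{Signs}\label{sign-sect}

If $v\to w$ and $\Neg(v)=\Neg(w)$, then (I1) shows that $v$ and $w$ have their negative entries in the same positions.
The following lemma limits how far such an entry can drop.

\begin{lemma}\label{barrier-lem}
Suppose $v\to w$ and $\Neg(v)=\Neg(w)$. If $j>0$ and $v(j)=-a<0$ and $w(j)=-b$, then the first entry of $v$ that exceeds $a$ is at least $b$.
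\end{lemma}

\begin{proof}
Let $c$ be this entry, and take $n\geq c$ with $v,w\in W_n$.
Any entry $v(k)>c$ lies to the right of $c$, so $w(k)>c$ by (I2) and (I3).
Together with (I1), this shows that $v$ and $w$ have entries greater than $c$ in the same positions.
Among the first $n$ entries of either element, exactly $n-c$ have absolute value greater than $c$.
So $v$ and $w$ have equally many entries less than $-c$, and by (I1) these are also in the same positions.
As $v(j)>-c$, we conclude that $w(j)\geq-c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pos-cor}]
The series $\fG^\tB_w(x;0;z)$ are linearly independent over $\ZZ[\beta]$, since at $\beta=0$ they become the
linearly independent type B Schubert polynomials of \cite{BH}. So we must decide when $\Rt(v,w)$ is even for every term in the
first sum of Corollary~\ref{single-cor}.

Suppose the stated condition holds. If an entry $-b<0$ moved right, to a position occupied by $-a$ in $v$,
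then we would have $0<a<b$ by (I1), and Lemma~\ref{barrier-lem} would contradict the condition. So $\Rt(v,w)=0$ in every term.

Suppose the condition fails. Then there are integers $0<a<b<c$ such that $-b$ is to the left of $-a$ in $v$,
and $c$ is an entry of $v$ that is not preceded by any entry strictly between $a$ and $c$.
Choose such a triple with $c-a$ minimal. Let $a=a_0<a_1<\dots<a_k$ be the integers in $[a,c)$ whose negatives are entries of $v$; one of these is $b$.
By minimality $-a_1,\dots,-a_k$ appear in this order from left to right, and so $-a_1$ is to the left of $-a_0$.
Form $w$ from $v$ by the simultaneous replacements
\[
-a_0\mapsto-a_1,\quad\dots,\quad-a_{k-1}\mapsto-a_k,\quad-a_k\mapsto-c,\quad c\mapsto a_0 .
\]
Then $\Neg(w)=\Neg(v)$, and (I1) and (I3) are clear. Condition (I2) holds at the position of $c$ by the choice of $c$,
and at every other position $j$ because no entry of $v$ lies strictly between $w(j)$ and $v(j)$.
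The only entry that moves right is $-a_1$, so the coefficient of $\fG^\tB_w$ is negative.
\end{proof}

\section{Factorial analogues}\label{fact-sect}

If $v\to w$ and $v(j)<v(j+1)$ for some $j\geq 1$, then $w(j)\leq v(j)\leq w(j+1)$.
So in \eqref{CB-eq}, where signs are preserved, every right descent of $w$ is a right descent of $v$.
That formula therefore restricts to the Schubert classes of any partial flag variety. We spell out the case of maximal isotropic Grassmannians.

For a strict partition $\mu$ with $r$ parts, let $w_\mu$ be the increasing signed permutation whose negative entries are $-\mu_1,\dots,-\mu_r$.
Kirillov and Naruse \cite{KN} show that
\[\fG^\tC_{w_\mu}=\GQ_\mu(z\,|\,y)\qquad\text{and}\qquad\fG^\tB_{w_\mu}=\GP_\mu(z\,|\,0,y)\]
are the factorial functions of \cite{IN}. For $\lambda\in\Lambda(\mu)$ define
\[
c_{\mu\lambda}:=(-1)^{\cols(\lambda/\mu)}(-\beta)^{|\lambda/\mu|}
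\prod_{i\,:\,\lambda_i=\mu_i}(1+Y_{\mu_i})\prod_{i\,:\,\mu_i\notin\{\lambda_1,\dots,\lambda_r\}}Y_{\mu_i},
\]
where $i$ ranges over $1,\dots,r$.

\begin{corollary}\label{fact-cor}
If $\mu$ is a strict partition then
$\GQ_\mu(z\,|\,y)=\sum_{\lambda\in\Lambda(\mu)}c_{\mu\lambda}\,\GP_\lambda(z\,|\,0,y)$.
\end{corollary}

\begin{proof}
Take $v=w_\mu$ in \eqref{CB-eq}. Every $w$ in the sum is increasing, so $w=w_\lambda$ for a strict partition $\lambda$ with $r$ parts.
By (I1) and (I2) we have $\mu_i\leq\lambda_i\leq\mu_{i-1}$, where $\mu_0:=\infty$.
If $\lambda_i\geq\mu_i+2$, then $\mu_i+1$ is not a part of $\mu$ and so is the first entry of $v$ exceeding $\mu_i$.
This contradicts Lemma~\ref{barrier-lem}, so $\lambda\in\Lambda(\mu)$.

Conversely let $\lambda\in\Lambda(\mu)$. Each column of $\lambda/\mu$ corresponds to a maximal run $a,a+1,\dots,c-1$
among the parts of $\mu$ that are increased. Here $c$ is not a part of $\mu$ and $a$ is not a part of $\lambda$.
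One gets $w_\lambda$ from $w_\mu$ by lowering each of $-a,\dots,-(c-1)$ by one and replacing $c$ with $a$, for every such run.
No entry of $w_\mu$ lies strictly between $w_\lambda(j)$ and $w_\mu(j)$, and each positive entry either stays or disappears, so $w_\mu\to w_\lambda$.
In each run $-a$ moves left and the other negative entries move right, while the negative entries outside the runs stay.
Hence $\Rt(w_\mu,w_\lambda)=|\lambda/\mu|-\cols(\lambda/\mu)$, and as $\ell(w_\lambda)=|\lambda|$ the coefficient is $c_{\mu\lambda}$.
\end{proof}

Setting $y=0$ gives \eqref{cm-eq}. There is also a dual statement. Following \cite{NN} and \cite[\S2]{BIIY}
(where the parameters are $b_i=\ominus y_i$), let $gp_\lambda$ and $gq_\lambda$ be the unique symmetric series in
variables $\xi_1,\xi_2,\dots$ with
\[
\sum_\lambda\GQ_\lambda(z\,|\,y)\,gp_\lambda=\sum_\lambda\GP_\lambda(z\,|\,0,y)\,gq_\lambda=\prod_{i,j\geq1}\frac{1-(\ominus z_i)\xi_j}{1-z_i\xi_j}.
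\]
The case $y=0$ of our last result is \cite[Cor.~6.2]{CM}.

\begin{corollary}
If $\lambda$ is a strict partition then $gq_\lambda=\sum_\mu c_{\mu\lambda}\,gp_\mu$, summed over the strict partitions $\mu$ with $\lambda\in\Lambda(\mu)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{fact-cor}, these finite sums satisfy the identity that characterizes the $gq_\lambda$'s.
\end{proof}

\end{document}
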